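\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\IC}{\mathcal{I}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\WC}{\mathcal{W}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A lacunary counterexample to the infinite dimensional Carleson embedding theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
	Rydhe used wavelets to construct $N\times N$ matrix measures of bounded Carleson intensity, whose density is the tensor square of an analytic function, and whose Carleson embeddings have norm at least $c(\log N)^{1/2}$. We prove this theorem by writing down a double power series. The verification uses only the Cauchy--Schwarz inequality and orthogonality of exponentials. It gives the sharp order $\log N$, and the same series is an explicit counterexample in infinite dimensions.
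\end{abstract}

\section{Introduction}

Let $\HC$ be a separable complex Hilbert space of dimension $N$, where $1\le N\le\infty$. The analytic and anti-analytic Hardy spaces $H^2(\T,\HC)$ and $\overline{H^2}(\T,\HC)$ consist of those $f\in L^2(\T,\HC)$ whose Fourier coefficients vanish at negative and at positive indices, respectively. The Poisson extension of $f$ from the unit circle $\T$ to the unit disc $\D$ is denoted by $\PC f$, and its value at $w\in\D$ by $f(w)$.

Suppose that $\mu$ is a measure on $\D$ whose values are positive operators on $\HC$. It defines a space $L^2(\D,\HC,d\mu)$, with squared norm $\int_\D\langle d\mu\, f,f\rangle_\HC$. For an arc $I\subset\T$ of normalized length $|I|$, put
\[
Q_I=\{r\zeta;\ \zeta\in I,\ 1-|I|<r<1\}.
\]
The Carleson intensity of $\mu$ is the quantity
\[
\|\mu\|_\IC=\sup_{I\subset\T,\ \|e\|_\HC=1}\frac{\langle\mu(Q_I)e,e\rangle_\HC}{|I|}.
\]

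When $N=1$, Carleson's theorem says that the norm of the embedding $\PC:H^2(\T,\HC)\to L^2(\D,\HC,d\mu)$ is comparable to $\|\mu\|_\IC^{1/2}$. Nazarov, Treil, and Volberg \cite{NTV} showed, by an explicit example, that the constant in the dyadic version of this theorem grows at least like $(\log N)^{1/2}$. The sharp order of growth is $\log N$. This was established, for harmonic embeddings as well, by Nazarov, Pisier, Treil, and Volberg \cite{NPTV}. Short proofs of the dyadic lower bound were given by Goldberg \cite{Goldberg} and Mei \cite{Mei}.

Applications to Hankel-type operators call for measures of a special form, which these results do not provide. Such measures were found by Rydhe \cite[Theorem 1.3]{Rydhe}:

\begin{proposition}\label{Proposition:Rydhe}
	For every finite $N$, one can explicitly construct an analytic function $\phi:\D\to\HC$ such that the measure
	\begin{equation}\label{Eq:Measure}
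		d\mu(w)=\phi(w)\otimes\phi(w)(1-|w|^2)\,dA(w)
	\end{equation}
	satisfies
	\[
	\frac{\|\PC\|_{H^2(\T,\HC)\to L^2(\D,\HC,d\mu)}}{\|\mu\|_\IC}\ge c(\log N)^{1/2},
	\]
	where $c>0$ is an absolute constant.
\end{proposition}

The proof in \cite{Rydhe} transplants the example from \cite{NTV} by means of Meyer wavelets. Most of it is spent estimating, case by case, how two wavelets interact over a Carleson square. The purpose of this note is to give a short proof, which also yields a stronger statement:

\begin{theorem}\label{Theorem:Main}
	Let $1\le N\le\infty$, let $\{e_l\}_{l=1}^N$ be an orthonormal basis for $\HC$, and define $\mu$ by \eqref{Eq:Measure}, with
	\begin{equation}\label{Eq:Phi}
		\phi(w)=\sum_{j,l=1}^N\frac{2^j\,w^{2^j+2^l}}{j-l+\frac12}\,e_l,\quad w\in\D.
	\end{equation}
	Then $\phi$ is analytic, and
	\begin{itemize}
		\item[$(i)$] $\|\PC\|^2_{\overline{H^2}(\T,\HC)\to L^2(\D,\HC,d\mu)}\le 8\pi^3$,
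		\item[$(ii)$] $\|\mu\|_\IC\le 288\pi^3$,
		\item[$(iii)$] $\|\PC\|_{H^2(\T,\HC)\to L^2(\D,\HC,d\mu)}\ge\frac1{10}\log(N+1)$.
	\end{itemize}
\end{theorem}

Proposition \ref{Proposition:Rydhe} follows from $(ii)$ and $(iii)$, with either $\|\mu\|_\IC$ or $\|\mu\|_\IC^{1/2}$ in the denominator.\footnote{The definition of intensity printed in \cite{Rydhe} omits the division by $|I|$, although the proof there estimates the quantity used here. Since $|I|\le1$, statement $(ii)$ covers both definitions.} It is left open in \cite{Rydhe} whether $(\log N)^{1/2}$ is the true order for densities of rank one. Theorem \ref{Theorem:Main} shows that it is not.

Two infinite-dimensional counterexamples are derived in \cite{Rydhe}. One is explicit but not of the form \eqref{Eq:Measure}, and the other has this form but comes from the open mapping theorem. Taking $N=\infty$ above, we get both features at once:

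\begin{corollary}\label{Corollary:Infinite}
	If $N=\infty$, then the measure given by \eqref{Eq:Measure} and \eqref{Eq:Phi} has finite Carleson intensity, and $\PC:H^2(\T,\HC)\to L^2(\D,\HC,d\mu)$ is unbounded.
\end{corollary}

Several of our ingredients are borrowed. Coefficients of size $1/(j-l)$ attached to the frequencies $2^l$, $l<j$, and the test function in Subsection \ref{Subsec:Embedding}, come from \cite{NTV} and are also used in \cite{Rydhe}. The logarithm is that of the triangular truncation of the Hilbert matrix \cite{KP}, a mechanism which is familiar in this subject, cf.\ \cite{Goldberg,Mei,NPTV}. The principle that a bounded analytic operator function controls one of the two embeddings (analytic or anti-analytic), but not the other, appears in \cite{RydheHankel}, which builds on Davidson and Paulsen \cite{DP}. What we add is to keep the \emph{whole} Hilbert matrix, and to combine its rows by means of the monomials $2^jw^{2^j}$. The intensity estimate then follows from the global bound $(i)$, so there is nothing to localize.

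Section \ref{Sec:Notation} collects notation, and Section \ref{Sec:BMOA} records a consequence for vector-valued $BMOA$. Section \ref{Sec:Proof} contains the proof of Theorem \ref{Theorem:Main}, which relies on none of the cited results.

\section{Notation}\label{Sec:Notation}

Inner products are anti-linear in the second argument, and $x\otimes y$ is the operator $z\mapsto\langle z,y\rangle_\HC\,x$. Arc length on $\T$ is normalized to have total mass $1$, and $\|\cdot\|_2$ is the corresponding $L^2$-norm, for scalar and vector functions alike. Area measure $A$ is not normalized, and $dA_1(w)=(1-|w|^2)\,dA(w)$. For a measure of the form \eqref{Eq:Measure}, we thus have
\[
\int_\D\langle d\mu\,f,f\rangle_\HC=\int_\D|\langle\phi,f\rangle_\HC|^2\,dA_1.
\]
When $N=\infty$, the operators $\mu(S)$, $S\subset\D$, are defined by their quadratic forms. They are bounded by Theorem \ref{Theorem:Main}$(i)$, applied to constant functions.

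\section{A consequence for $BMOA$}\label{Sec:BMOA}

For an analytic function $\Phi:\D\to\HC$, let $D\Phi(w)=(w\Phi(w))'$, and consider the inequality
\begin{equation}\label{Eq:BMOA}
	\int_\D|\langle f,D\Phi\rangle_\HC|^2\,dA_1\le C\|f\|_2^2.
\end{equation}
In the terminology of \cite{Rydhe}, $\Phi\in BMOA_{\CC^*}(\HC)$ if \eqref{Eq:BMOA} holds, with a fixed $C$, for all $f\in H^2(\T,\HC)$. The weak space $BMOA_\WC(\HC)$ is defined by testing only on the kernels $f(w)=e/(1-\overline{w_0}w)$, where $e\in\HC$ and $w_0\in\D$.

If $N=\infty$, then
\[
\Phi(w)=\sum_{j,l=1}^\infty\frac{2^j}{1+2^j+2^l}\,\frac{w^{2^j+2^l}}{j-l+\frac12}\,e_l
\]
is an explicit element of $BMOA_\WC(\HC)\setminus BMOA_{\CC^*}(\HC)$. Indeed, $D\Phi=\phi$, so $\Phi\notin BMOA_{\CC^*}(\HC)$ by $(iii)$. Neither side of \eqref{Eq:BMOA} changes when a kernel is replaced by the anti-analytic function $e/(1-w_0\bar w)$, so $\Phi\in BMOA_\WC(\HC)$ by $(i)$. See \cite[Section 3]{Rydhe} for the link between these two spaces and reproducing kernel theses for Hankel-type operators.

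\section{Proof of Theorem \ref{Theorem:Main}}\label{Sec:Proof}

We first describe the idea. The pairing $\langle\phi,f\rangle_\HC$ has the form $\sum_j2^jw^{2^j}g_j(w)$, and the $j$th term matters mainly where $1-|w|$ is about $2^{-j}$. On each circle $|w|=r$, Hilbert's inequality controls all the functions $g_j$ together. If $f$ is anti-analytic, then each $g_j$ is analytic, so it suffices to look at the single circle $\T$. If $f$ is analytic, then $g_j$ may be much larger at distance $2^{-j}$ from $\T$. There the factors $w^{2^l}$ suppress the terms with $l>j$, and the cancellation in the Hilbert matrix is lost.

Subsection \ref{Subsec:Construction} sets up the construction. In Subsection \ref{Subsec:Intensity}, we state two lemmas and deduce $(i)$ and $(ii)$. Statement $(iii)$ is proved in Subsection \ref{Subsec:Embedding}, and the lemmas in Subsection \ref{Subsec:Lemmas}.

\subsection{The lacunary construction}\label{Subsec:Construction}

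Put $a_m=1/(m+\frac12)$ for $m\in\Z$, and note that $a_{-1-m}=-a_m$. Then \eqref{Eq:Phi} reads
\[
\phi(w)=\sum_{j=1}^N2^jw^{2^j}\omega_j(w),\quad\text{where}\quad\omega_j(w)=\sum_{l=1}^Na_{j-l}w^{2^l}e_l.
\]
Since $\sum_ma_m^2<\infty$, the functions $\omega_j$ are analytic and uniformly bounded on $\D$. Hence $\phi$ is analytic, also when $N=\infty$.

\subsection{The Carleson intensity is bounded}\label{Subsec:Intensity}

The first lemma is a classical form of Hilbert's inequality, cf.\ \cite{HLP}. The second is a routine estimate for lacunary sums. All indices run from $1$ to $N$.

\begin{lemma}\label{Lemma:Hilbert}
	For every square summable sequence $(c_l)$,
	\[
	\sum_j\Big|\sum_la_{j-l}c_l\Big|^2\le\pi^2\sum_l|c_l|^2.
	\]
\end{lemma}

\begin{lemma}\label{Lemma:Lacunary}
	If $g_j\in H^2(\T,\C)$ and $\sum_j\|g_j\|_2^2<\infty$, then
	\[
	\int_\D\Big|\sum_j2^jw^{2^j}g_j(w)\Big|^2dA_1(w)\le8\pi\sum_j\|g_j\|_2^2.
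	\]
\end{lemma}

Let $f\in\overline{H^2}(\T,\HC)$. Because the inner product is anti-linear in $f$, the functions
\[
g_j(w)=\langle\omega_j(w),f(w)\rangle_\HC=\sum_la_{j-l}w^{2^l}\langle e_l,f(w)\rangle_\HC
\]
are analytic. Lemma \ref{Lemma:Hilbert} gives $\sum_j|g_j(w)|^2\le\pi^2\|f(w)\|_\HC^2$ for each $w\in\D$. Averaging over $|w|=r$ and letting $r\uparrow1$, we get $\sum_j\|g_j\|_2^2\le\pi^2\|f\|_2^2$. Since $\langle\phi,f\rangle_\HC=\sum_j2^jw^{2^j}g_j$, Lemma \ref{Lemma:Lacunary} yields
\[
\int_\D|\langle\phi,f\rangle_\HC|^2\,dA_1\le8\pi^3\|f\|_2^2,
\]
which is $(i)$.

Statement $(ii)$ follows by the usual test on kernels. Given a unit vector $e$ and an arc $I$ with midpoint $\zeta$, let $w_0=(1-|I|)\zeta$ and $f(w)=e/(1-w_0\bar w)$. Then $f$ is anti-analytic, and $\|f\|_2^2=(1-|w_0|^2)^{-1}\le|I|^{-1}$. For $w\in Q_I$, we have $|1-w_0\bar w|\le|\zeta-w|+|I|\le(\pi+2)|I|\le6|I|$. Therefore
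\[
\langle\mu(Q_I)e,e\rangle_\HC\le36|I|^2\int_\D|\langle\phi,f\rangle_\HC|^2\,dA_1\le288\pi^3|I|.
\]

\subsection{The embedding is large}\label{Subsec:Embedding}

Fix a positive integer $n\le N$, and let $E(w)=\sum_{l=1}^nw^{2^l}e_l$, so that $\|E\|_2^2=n$. We have
\[
\langle\phi(w),E(w)\rangle_\HC=\sum_{j=1}^N2^jw^{2^j}s_j(|w|^2),\quad\text{where}\quad s_j(u)=\sum_{l=1}^na_{j-l}u^{2^l}.
\]
The terms of the first sum are orthogonal on each circle $|w|^2=u$, so
\begin{equation}\label{Eq:Parseval}
	\int_\D|\langle\phi,E\rangle_\HC|^2\,dA_1=\pi\sum_{j=1}^N\int_0^14^ju^{2^j}s_j(u)^2(1-u)\,du.
\end{equation}

Let $n/2\le j\le n$, and put $t=u^{2^j}$. We separate the terms of $s_j$ with $l\le j$ from those with $l>j$. Since $n-j\le j$,
\[
s_j(u)=\sum_{m=0}^{j-1}a_mu^{2^{j-m}}-\sum_{m=0}^{n-j-1}a_mu^{2^{j+1+m}}\ge(t-t^2)\sum_{m=0}^{j-1}a_m.
\]
The last sum is at least $\int_0^j(x+\frac12)^{-1}dx=\log(2j+1)\ge\log(n+1)$. Moreover, $2^j(1-u)\ge1-t$ and $2^j\ge dt/du$. The $j$th integral in \eqref{Eq:Parseval} is thus at least
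\[
\log^2(n+1)\int_0^1t^3(1-t)^3\,dt=\frac{\log^2(n+1)}{140}.
\]
There are at least $n/2$ such indices $j$, and so
\[
\int_\D|\langle\phi,E\rangle_\HC|^2\,dA_1\ge\frac{\pi}{280}\log^2(n+1)\,\|E\|_2^2\ge\frac{\log^2(n+1)}{100}\,\|E\|_2^2.
\]
To obtain $(iii)$, take $n=N$ if $N$ is finite, and let $n\to\infty$ otherwise.

\subsection{The two lemmas}\label{Subsec:Lemmas}

\subsubsection{Proof of Lemma \ref{Lemma:Hilbert}}

We use the standard Fourier series argument. The function $h(x)=\sum_lc_le^{2\pi ilx}$ has squared norm $\sum_l|c_l|^2$ in $L^2(0,1)$, and
\[
\int_0^1h(x)e^{-2\pi i(j+\frac12)x}\,dx=\frac1{\pi i}\sum_la_{j-l}c_l.
\]
The lemma is therefore Bessel's inequality for the orthonormal system $\{e^{2\pi i(j+\frac12)x}\}_j$. \qed

\subsubsection{Proof of Lemma \ref{Lemma:Lacunary}}

For $0\le r<1$,
\[
\sum_{j\ge1}2^jr^{2^j}\le2\sum_{j\ge1}\ \sum_{2^{j-1}<k\le2^j}r^k\le\frac2{1-r}\le\frac4{1-r^2}.
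\]
Hence, by the Cauchy--Schwarz inequality,
\[
(1-|w|^2)\Big|\sum_j2^jw^{2^j}g_j(w)\Big|^2\le4\sum_j2^j|w|^{2^j}|g_j(w)|^2.
\]
The mean of $|g_j|^2$ over any circle $|w|=r$ is at most $\|g_j\|_2^2$, so
\[
\int_\D2^j|w|^{2^j}|g_j(w)|^2\,dA(w)\le2\pi\|g_j\|_2^2\int_0^12^jr^{2^j+1}\,dr\le2\pi\|g_j\|_2^2.
\]
Summing over $j$ proves the lemma, and with it Theorem \ref{Theorem:Main}. \qed

\end{document}
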